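\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\bn}{\overline{\nabla}}
\newcommand{\bg}{\bar g}
\newcommand{\tp}{\tilde\varphi}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\Vol}{Vol}

\begin{document}

\title[Inverse curvature flows through singularities]
{Inverse Curvature Flows in Minkowski Space: Singularities, Weak Solutions and Convergence}
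\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wang and Yin asked whether their convergence theorem for the cocompact inverse $\sigma_k$ curvature flow extends to Hessian quotients. We show that it fails for every proper quotient: the curvature can blow up in finite time. We then continue the flow uniquely through its singularities, for all quotients and all $k$-convex cocompact initial hypersurfaces. The continued flow is smooth after a finite time and converges, after scaling, to a hyperboloid. We also solve the Dirichlet problem at infinity for these flows in the weak sense, and answer a question on intrinsic quermassintegral inequalities.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$ and let $\R^{n,1}$ be Minkowski space, with $\ip XY=\sum_{i=1}^n x_iy_i-x_{n+1}y_{n+1}$. We write $I^+$ for the open cone of future directed timelike vectors and put $|X|=\sqrt{-\ip XX}$ on $I^+$. The hyperboloid of radius $r$ is $\H^n(r)=\{X\in I^+:|X|=r\}$, and $\H^n=\H^n(1)$.

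\begin{definition}[inverse curvature flow]
A family of spacelike hypersurfaces $M_t$, with future unit normal $\nu$ and principal curvatures $\kappa$, is an inverse curvature flow if
\begin{equation}\label{eq:ICF}
\frac{\partial X}{\partial t}=-\frac1F\,\nu,\qquad F=f(\kappa).
\end{equation}
\end{definition}

The main examples are the Hessian quotients. With $\sigma_k$ the $k$-th elementary symmetric polynomial and $s_k=\sigma_k/\binom nk$, they are
\begin{equation}\label{eq:quot}
f=(s_k/s_l)^{\frac1{k-l}}\quad\text{on }\Gamma_k=\{\sigma_1>0,\dots,\sigma_k>0\},\qquad 0\le l<k\le n.
\end{equation}
We call a quotient \emph{proper} if $l\ge1$. More generally, we assume the following throughout.
\begin{itemize}
\item[(F1)] $\Gamma\ne\R^n$ is an open convex symmetric cone containing $\Gamma_n$. The function $f\in C^\infty(\Gamma)\cap C^0(\overline\Gamma)$ is symmetric and homogeneous of degree one. It satisfies $f>0$ and $f_i=\partial f/\partial\kappa_i>0$ in $\Gamma$, $f=0$ on $\partial\Gamma$, and $f(1,\dots,1)=1$.
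\item[(F2)] For all $\kappa\in\Gamma$ and $\mu\in\Gamma_n$,
\[
\sum_{i=1}^n f_i(\kappa)\frac{\kappa_i^2}{\mu_i}\ge\frac{f(\kappa)^2}{f(\mu)}.
\]
\end{itemize}
For $\Gamma=\Gamma_n$, condition (F2) is inverse concavity. We will prove that each quotient \eqref{eq:quot} satisfies it on the whole cone $\Gamma_k$. Concavity of $f$ is not required. A hypersurface with $\kappa\in\Gamma$ everywhere is \emph{admissible}, or \emph{$k$-convex} if $\Gamma=\Gamma_k$.

In Euclidean space, Gerhardt \cite{Ger} and Urbas \cite{Urb} proved that inverse curvature flows of star-shaped admissible hypersurfaces stay smooth and become round when $f$ is concave. Guan and Li \cite{GL} derived the quermassintegral inequalities from the case $f=s_k/s_{k-1}$.

In Minkowski space, Andrews, Chen, Fang and McCoy \cite{ACFM} studied the expansion of cocompact convex hypersurfaces by their curvature. The Lorentzian inverse mean curvature flow was treated by Gerhardt \cite{Ger08} and, in cones, by Gao and Mao \cite{GM}. In de Sitter space, Ma \cite{Ma} obtained smooth solutions for quotient speeds multiplied by a large power of the support function.

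\begin{definition}[cocompact]
A connected spacelike hypersurface is (standard) cocompact if a discrete group $G$ of linear, future preserving isometries of $\R^{n,1}$ acts on it freely and properly discontinuously with compact quotient.
\end{definition}

Li, Wang and Yin \cite{LWY1} proved that, for $f=s_k^{1/k}$, every strictly convex cocompact hypersurface flows smoothly for all time, and $e^tM_t$ converges to a hyperboloid. They asked whether this remains true for $s_k/s_{k-1}$. In \cite{LWY2} they found a singular solution for $s_n/s_{n-1}$ which is not cocompact. The cocompact case and the other quotients were left open. Our first result shows that $l=0$ is the only case in which their theorem holds.

\begin{theorem}\label{thm:blowup}
Let $f$ be a proper quotient and let $\H^n/G$ be any closed hyperbolic manifold. There are smooth strictly convex $G$-invariant hypersurfaces $M_0$, arbitrarily close to $\H^n$ in $C^1$, with the following property. The solution of \eqref{eq:ICF} is smooth and strictly convex on a finite interval $[0,T)$, and $F$ stays between two positive constants. As $t\to T$, the largest principal curvature tends to infinity, and $M_t$ converges to a hypersurface which is not $C^2$.
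\end{theorem}

A Lorentzian version of the Gerhardt--Urbas theorem must therefore allow singularities. We use viscosity solutions, called \emph{weak solutions} below (Definition \ref{def:weak}). No group action is needed for their existence.

\begin{theorem}\label{thm:existence}
Let $M_0$ be a smooth admissible entire spacelike graph lying between $\H^n(r_1)$ and $\H^n(r_2)$, where $0<r_1\le r_2$. Suppose that $-\ip X\nu$ is bounded and $\inf F>0$ on $M_0$. Then \eqref{eq:ICF} has a unique weak solution $M_t$, $0\le t<\infty$, starting from $M_0$. It is a radial graph $\{e^{\varphi(y,t)}y:y\in\H^n\}$, and there are constants $\Lambda$ and $\theta<1$ such that
\begin{equation}\label{eq:estimates}
r_1\le e^{\varphi+t}\le r_2,\qquad -\Lambda\le\partial_t\varphi\le0,\qquad|\bn\varphi|\le\theta .
\end{equation}
\end{theorem}

The last two inequalities are Lipschitz bounds, and the last one says that the flow stays uniformly spacelike. Every admissible cocompact hypersurface satisfies the hypotheses. Our main result is that its singularities are temporary.

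\begin{theorem}\label{thm:convergence}
Let $M_0$ be a smooth admissible cocompact hypersurface, and let $M_t$ be the weak solution starting from it. Then $M_t$ agrees with the classical solution as long as the latter exists. There is $T_0<\infty$ such that $M_t$ is a smooth strictly convex solution for $t\ge T_0$. As $t\to\infty$, $e^tM_t$ converges exponentially in $C^\infty$ to a hyperboloid $\H^n(r_\infty)$. For the quotients \eqref{eq:quot},
\begin{equation}\label{eq:volume}
\Vol(\H^n(r_\infty)/G)\le\Vol(M_0/G).
\end{equation}
\end{theorem}

Without cocompactness, the limit depends on the data at infinity.

\begin{definition}[weak self-shrinker]
A hypersurface $N$ is a weak self-shrinker if $e^{-t}N$ is a weak solution. For smooth $N$ this is the equation $F=-1/\ip X\nu$.
\end{definition}

We say that a radial graph $\{e^{\varphi(y)}y\}$ has \emph{boundary value} $\varphi_\infty$ if $\varphi$ extends continuously to the ideal boundary $\partial\H^n$ with values $\varphi_\infty$.

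\begin{theorem}\label{thm:dirichlet}
For every $\varphi_\infty\in C^0(\partial\H^n)$ there is exactly one weak self-shrinker $N$ with boundary value $\varphi_\infty$. It is uniformly spacelike, and it is smooth and strictly convex outside a compact set. If $M_0$ is as in Theorem \ref{thm:existence} and has boundary value $\varphi_\infty$, then the radial function of $e^tM_t$ converges to that of $N$, uniformly on $\H^n$.
\end{theorem}

\begin{remark}
For $f=s_k^{1/k}$, smooth strictly convex self-shrinkers were constructed in \cite{LWY2}. Smooth convergence to them was proved there for strictly convex data with $\inf F>0$ that satisfy a subsolution condition at infinity. Theorem \ref{thm:dirichlet} allows all quotients and needs neither convexity nor the subsolution condition, but its conclusion concerns weak solutions. We do not describe their singular sets.
\end{remark}

The key step is an avoidance principle (Proposition \ref{prop:avoid}). It compares a subsolution with the Minkowski sum of a supersolution and a moving convex hypersurface. Uniqueness, the gradient estimate and the convergence in Theorem \ref{thm:dirichlet} all follow from it. The viscosity approach to curvature flows is due to Evans and Spruck \cite{ES} and to Chen, Giga and Goto \cite{CGG}. The role of inverse concavity in such arguments goes back to Alvarez, Lasry and Lions \cite{ALL}; here it is needed for indefinite second fundamental forms. For eventual smoothness we use Y.~Wang's parabolic version \cite{Wang} of Savin's small perturbation theorem \cite{Sav}. Huisken and Ilmanen \cite{HI} proved eventual smoothness of the Euclidean weak inverse mean curvature flow by a different method.

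The other question in \cite{LWY1} concerns the inequality
\begin{equation}\label{eq:AF}
\int_{M/G}\sigma_k\,d\mu\le\binom nk\Vol(\H^n/G)^{\frac kn}\Vol(M/G)^{\frac{n-k}n},
\end{equation}
proved there for convex cocompact $M$. For such $M$, the comparisons between all quermassintegrals follow from Fillastre's reversed Alexandrov--Fenchel inequalities \cite{Fil}. For even $k$, the Gauss equation expresses $\sigma_k$ as a polynomial in the curvature tensor, the Lipschitz--Killing curvature up to sign and normalization. For instance $\sigma_2=-\frac12\mathrm{Scal}$. Li, Wang and Yin asked whether \eqref{eq:AF} holds for all negatively curved metrics. A classical second variation formula shows that it does not.

\begin{proposition}\label{prop:intrinsic}
Let $k$ be even and $2\le k\le n-1$. Every closed hyperbolic manifold $\H^n/G$ carries metrics of negative sectional curvature, arbitrarily close to the hyperbolic metric in $C^\infty$, for which \eqref{eq:AF} fails.
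\end{proposition}

Section \ref{sec:algebra} contains the algebraic inequalities. In Section \ref{sec:gauss} we use the Gauss map to construct barriers and singular solutions. The avoidance principle is proved in Section \ref{sec:weak}, and Theorem \ref{thm:existence} in Section \ref{sec:existence}. Sections \ref{sec:convergence} and \ref{sec:dirichlet} treat the normalized flow, with a cocompact group and with data at infinity respectively. Proposition \ref{prop:intrinsic} is proved in Section \ref{sec:intrinsic}.

\section{Algebraic Inequalities}\label{sec:algebra}

It is well known that the quotients satisfy (F1). To verify (F2) we use the recursion of Marcus and Lopes \cite{ML}.

\begin{lemma}\label{lem:F2}
Each function \eqref{eq:quot} satisfies \textup{(F2)} on $\Gamma_k$.
\end{lemma}

\begin{proof}
Fix $\kappa\in\Gamma_k$ and $\mu\in\Gamma_n$, and put $Dg=\sum_i g_i(\kappa)\kappa_i^2/\mu_i$. Call a function $g$ \emph{good} if $g(\mu)>0$ and $Dg\ge g(\kappa)^2/g(\mu)$. The coordinate functions are good. Positive multiples of good functions are good, and so are sums, by the Cauchy--Schwarz inequality. If $g,h$ are good and $g(\kappa)+h(\kappa)\ne0$, then
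\[
D\Big(\frac{gh}{g+h}\Big)=\frac{h(\kappa)^2Dg+g(\kappa)^2Dh}{(g(\kappa)+h(\kappa))^2}
\ge\Big(\frac{gh}{g+h}(\kappa)\Big)^2\Big(\frac1{g(\mu)}+\frac1{h(\mu)}\Big).
\]
Hence $gh/(g+h)$ is good.

Let $q_j=\sigma_j/\sigma_{j-1}$, and let $(\kappa|i)$ be $\kappa$ with the $i$-th entry removed. If $\kappa\in\Gamma_j$ and $j\ge2$, then $(\kappa|i)\in\Gamma_{j-1}$ and
\[
\kappa_i+q_{j-1}(\kappa|i)=\frac{\sigma_{j-1}(\kappa)}{\sigma_{j-2}(\kappa|i)}>0,\qquad
j\,q_j(\kappa)=\sum_{i}\frac{\kappa_i\,q_{j-1}(\kappa|i)}{\kappa_i+q_{j-1}(\kappa|i)}.
\]
By induction on $j$, in any number of variables, $q_j$ is good whenever $\kappa\in\Gamma_j$. Finally, $f$ is a constant multiple of the geometric mean of $q_{l+1},\dots,q_k$. The arithmetic-geometric mean inequality gives
\[
\frac{Df}{f(\kappa)}=\frac1{k-l}\sum_{j=l+1}^k\frac{Dq_j}{q_j(\kappa)}
\ge\frac1{k-l}\sum_{j=l+1}^k\frac{q_j(\kappa)}{q_j(\mu)}\ge\frac{f(\kappa)}{f(\mu)}.\qedhere
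\]
\end{proof}

A symmetric matrix $h$ is admissible if its eigenvalues $\kappa$ lie in $\Gamma$, and then we write $F(h)=f(\kappa)$. If $h$ is admissible and $h'\ge h$, then $h'$ is admissible and $F(h')\ge F(h)$. The dual functions are $f_*(\lambda)=f(\lambda_1^{-1},\dots,\lambda_n^{-1})^{-1}$ on $\Gamma_n$ and $F_*(B)=F(B^{-1})^{-1}$ for $B>0$.

\begin{lemma}\label{lem:sum}
\textup{(1)} $F_*(B+B')\ge F_*(B)+F_*(B')$ for all $B,B'>0$.

\textup{(2)} Let $h_1,h_2,h_3$ be symmetric matrices, with $h_1$ admissible and $h_3>0$. Suppose that
\begin{equation}\label{eq:three}
h_1(\xi,\xi)\le h_2(\eta,\eta)+h_3(\xi-\eta,\xi-\eta)\qquad\text{for all }\xi,\eta\in\R^n.
\end{equation}
Then $h_2$ is admissible and
\[
\frac1{F(h_1)}\ge\frac1{F(h_2)}+\frac1{F(h_3)}.
\]
\end{lemma}

\begin{proof}
(1) With $\kappa_i=1/\lambda_i$ and $\mu_i=1/\lambda_i'$, condition (F2) reads $\sum_i\partial_if_*(\lambda)\lambda_i'\ge f_*(\lambda')$. By Euler's identity, this says that $f_*$ lies below its tangent planes. So $f_*$ is concave, and therefore so is $F_*$. Homogeneity gives (1).

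(2) The diagonal part of a matrix $B>0$ is an average of orthogonal conjugates of $B$. Thus $f_*(B_{11},\dots,B_{nn})\ge F_*(B)$. For admissible $h$ we compute in an eigenbasis of $h$ and use (F2):
\begin{equation}\label{eq:hBh}
DF(h)[hBh]=\sum_if_i\kappa_i^2B_{ii}\ge F(h)^2F_*(B).
\end{equation}

Taking $\eta=0$ in \eqref{eq:three} gives $h_1\le h_3$. Hence $s^{-1}h_3-h_1>0$ for $0<s<1$. Put $B=h_3^{-1}$ and $P(s)=h_1(I-sBh_1)^{-1}$. Completing the square, we find
\[
P(s)(\eta,\eta)=\max_\xi\big\{h_1(\xi,\xi)-s^{-1}h_3(\xi-\eta,\xi-\eta)\big\}\le h_2(\eta,\eta).
\]
Moreover $P(0)=h_1$ and $P'=PBP\ge0$. So $P(s)$ and $h_2$ are admissible. By \eqref{eq:hBh}, $\frac d{ds}F(P)^{-1}\le-F_*(B)$. Therefore
\[
\frac1{F(h_2)}\le\frac1{F(P(s))}\le\frac1{F(h_1)}-\frac s{F(h_3)},
\]
and we let $s\to1$.
\end{proof}

\section{Gauss Map Parameterization and Singularities}\label{sec:gauss}

Let $\bg$ and $\bn$ be the metric and the connection of $\H^n$. For a smooth function $u>0$ on $\H^n$ put
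\[
\tau[u]=u\bg-\bn^2u,\qquad X(z)=u(z)z-\bn u(z).
\]
Then $dX=\tau[u]$. If $\tau[u]>0$, then $X$ is a strictly convex spacelike immersion with normal $z$. Its support function is $u=-\ip Xz$, and its principal radii are the eigenvalues of $\tau[u]$.

Suppose in addition that $|\bn u|\le\frac12u$. Then $uz_{n+1}\to\infty$ as $z\to\infty$, while $X_{n+1}\ge\frac12uz_{n+1}$ and $|X|\le u$. So the projection of $X$ to $\R^n$ is a proper local diffeomorphism, and the hypersurface is an entire convex graph. Its epigraph is
\begin{equation}\label{eq:epigraph}
\{Z\in\R^{n,1}:-\ip Zz\ge u(z)\text{ for all }z\in\H^n\}.
\end{equation}

A family of such hypersurfaces has normal velocity $\partial_tu$. Up to reparameterization, \eqref{eq:ICF} is therefore equivalent to
\begin{equation}\label{eq:dual}
\partial_tu=-F_*(\tau[u]);
\end{equation}
see \cite{ACFM,LWY1}.

\subsection{Convex Barriers}
Negative powers of $z_{n+1}$ also serve as barriers in \cite{LWY2}.

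\begin{lemma}\label{lem:barrier}
There are $a\in(0,\frac12)$ and $\gamma>0$, depending only on $f$, with the following property. For all $\delta_1,\delta_2\ge0$ and $\delta_3>0$, the function
\[
u=\delta_1e^{-t}+\delta_2e^{-(1+\gamma)t}z_{n+1}^{-a}+\delta_3z_{n+1}^a
\]
satisfies $\tau[u]>0$, $|\bn u|\le\frac12u$ and $\partial_tu\ge-F_*(\tau[u])$.
\end{lemma}

\begin{proof}
The function $c=z_{n+1}$ satisfies $\bn^2c=c\bg$ and $|\bn c|<c$. Hence $|\bn c^s|\le|s|c^s$ and
\[
\tau[c^s]=(1-s)c^s\big(\bg+s\,c^{-2}dc\otimes dc\big),
\]
which is positive for $|s|<1$. In particular,
\[
c^aF_*(\tau[c^{-a}])\ge f_*(1+a,\dots,1+a,1-a^2)=1+\frac{n-1}na+O(a^2).
\]
For small $a$, the middle term equals $1+\gamma$ with $\gamma>0$. Each nonzero term of $u$ then satisfies the differential inequality. By Lemma \ref{lem:sum}(1), so does their sum.
\end{proof}

\subsection{Formation of Singularities}
For a proper quotient, equation \eqref{eq:dual} is still parabolic when one principal radius vanishes. We make this radius change sign. Andrews, McCoy and Zheng \cite{AMZ} used the support function in a similar way for Euclidean contraction flows.

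\medskip
\noindent\textbf{Proof of Theorem \ref{thm:blowup}:}
Here $f_*=(s_{n-l}/s_{n-k})^{1/(k-l)}$. This function is smooth and positive on $\Gamma_{n-l}$, with positive partial derivatives. Since $l\ge1$, the cone $\Gamma_{n-l}$ contains every nonnegative vector with at most one zero entry.

Fix $z_0\in\H^n$. Let $\varrho$ be the distance from $z_0$, and let $d$ be the signed distance from a totally geodesic hyperplane through $z_0$. Since $\bn^2d=\tanh d\,(\bg-\bn d\otimes\bn d)$ and $\tau[\cosh\varrho]=0$, the function $q=\frac12(\cosh d+\cosh\varrho)$ satisfies
\[
\tau[q]=\frac{\bg-\bn d\otimes\bn d}{2\cosh d}.
\]
For small $\delta>0$, the set $\{q\le1+3\delta\}$ is a small neighborhood of $z_0$ which embeds in $\H^n/G$. Let $\chi$ be smooth and concave, with $\chi(s)=s$ for $s\le1+\delta$ and $\chi$ constant for $s\ge1+2\delta$. Define $u_0=\chi(q)$ on this neighborhood and extend it by a constant to $\H^n/G$. On the neighborhood,
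\[
\tau[u_0]=\chi'\,\tau[q]+(\chi-q\chi')\bg-\chi''\,dq\otimes dq.
\]
All three terms are nonnegative, and $\chi-q\chi'>0$ wherever $\chi'<1$. Hence $\tau[u_0]\ge0$ has rank at least $n-1$ everywhere. Also $u_0\to1$ in $C^1$ as $\delta\to0$.

Equation \eqref{eq:dual} is thus strictly parabolic at $u_0$, and it has a smooth solution $u$ on $\H^n/G\times[0,t_1]$ for some $t_1>0$. Near $z_0$ we have $\partial_tu(\cdot,0)=-b/\cosh d$, where $b=\frac12f_*(0,1,\dots,1)>0$. With $e=\bn d(z_0)$, it follows that at $(z_0,0)$
\[
\tau[u](e,e)=0,\qquad\partial_t\tau[u](e,e)=\tau\Big[-\frac b{\cosh d}\Big](e,e)=-2b<0.
\]
After decreasing $t_1$, we have $\tau[u](e,e)<0$ at $(z_0,t_1)$, and $|\bn u|<\frac12u$ throughout.

For small $\eps>0$, the solution $u^\eps$ with initial value $u_0+\eps$ exists on $[0,t_1]$ and is $C^2$-close to $u$, by continuous dependence on the data. The tensor $\tau[u^\eps]$ is positive at time $0$ and has a negative eigenvalue at $(z_0,t_1)$. Let $T\in(0,t_1)$ be the first time at which it degenerates somewhere. On $[0,T)$, $u^\eps$ defines a smooth strictly convex solution of \eqref{eq:ICF} whose smallest principal radius tends to zero. The function $F=1/F_*$ stays between positive constants, since $u^\eps$ solves \eqref{eq:dual} on all of $[0,t_1]$.

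The limit $M_T$ is convex and has a supporting plane with normal $z$ at $X(z,T)$. If $M_T$ were $C^2$, we could differentiate $\nu(X(z,T))=z$ and conclude that $\tau[u^\eps](\cdot,T)$ is invertible. This contradicts the choice of $T$. \qed

\section{Weak Solutions and the Avoidance Principle}\label{sec:weak}

For the graph of a function $w(x,t)$ over $\R^n$, equation \eqref{eq:ICF} reads
\[
\partial_tw=E(Dw,D^2w),\qquad E(p,W)=-\frac{\sqrt{1-|p|^2}}{f(\kappa(p,W))}.
\]
Here $|p|<1$, and $\kappa(p,W)$ are the eigenvalues of $W/\sqrt{1-|p|^2}$ with respect to $I-p\otimes p$. We put $E=-\infty$ if $\kappa(p,W)\notin\Gamma$. By (F1), $E$ is continuous with values in $[-\infty,0)$ and nondecreasing in $W$.

Let $\cS$ be the class of graphs of $1$-Lipschitz functions on $\R^n$ which lie between two hyperboloids $\H^n(r_1)$ and $\H^n(r_2)$. For $A,B\in\cS$, we write $A\le B$ if their height functions satisfy $w_A\le w_B$. For families in $\cS$, we always require $r_1$ and $r_2$ to be uniform on compact time intervals.

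\begin{definition}\label{def:weak}
A family $M_t\in\cS$, $0\le t<T$, with height function $w$ is a \emph{subsolution} if $w$ is upper semicontinuous and
\[
\partial_t\phi\le E(D\phi,D^2\phi)
\]
at every point with $t>0$ where a smooth function $\phi$ with $|D\phi|<1$ touches $w$ from above. It is a \emph{supersolution} if $w$ is lower semicontinuous and the opposite inequality holds for such functions touching from below. A \emph{weak solution} is both.
\end{definition}

Classical solutions in $\cS$ are weak solutions. These notions are invariant under Lorentz transformations and under dilations $M_t\mapsto\lambda M_t$. Let $a$ and $\gamma$ be as in Lemma \ref{lem:barrier}.

\begin{proposition}\label{prop:avoid}
Let $A_t$ be a subsolution and $B_t$ a supersolution on $[0,T)$, and let $\delta_1,\delta_2\ge0$. If the inequality
\begin{equation}\label{eq:avoid}
\inf_{z\in\H^n}\Big(-\ip{X-Y}z-\delta_1e^{-t}-\delta_2e^{-(1+\gamma)t}z_{n+1}^{-a}\Big)\le0
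\quad\text{for all }X\in A_t,\ Y\in B_t
\end{equation}
holds at $t=0$, then it holds for every $t\in[0,T)$.
\end{proposition}

\begin{proof}
Suppose that the infimum is positive for some $X=(x_1,w_A(x_1,t_1))$ and $Y=(y_1,w_B(y_1,t_1))$. Then $X-Y\in I^+$, so the expression in \eqref{eq:avoid} is at least $2\delta_3z_{n+1}$ for some $\delta_3>0$. Let $\zeta(\cdot,t)$ be the height function of the convex hypersurface given by Lemma \ref{lem:barrier} for $\delta_1,\delta_2,\delta_3$. It is smooth, and
\begin{equation}\label{eq:zeta}
|D\zeta|<1,\qquad D^2\zeta>0,\qquad\partial_t\zeta\ge E(D\zeta,D^2\zeta).
\end{equation}
Put
\[
\Phi(x,t,y,s)=w_A(x,t)-w_B(y,s)-\zeta(x-y,t).
\]
By \eqref{eq:epigraph}, we have $\Phi(x_1,t_1,y_1,t_1)\ge\delta_3$, while $\Phi<0$ for $t=s=0$.

\emph{Step 1: a maximum is attained.}
Fix $T_1\in(t_1,T)$. Suppose that $\Phi(x,t,y,s)\ge0$ with $t,s\le T_1$. Let $X\in A_t$ and $Y\in B_s$ now denote the points over $x$ and $y$, and put $Z=X-Y$ and $z=Y/|Y|$. By \eqref{eq:epigraph}, $Z\in I^+$. Since $|X|^2=|Y|^2+|Z|^2-2\ip ZY$,
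\begin{equation}\label{eq:compact}
\delta_3z_{n+1}^a\le-\ip Zz\le\frac{r_2^2}{2r_1}.
\end{equation}
This confines first $z$ and then $Z$ to compact sets. So $(x,y)$ lies in a fixed compact set.

Choose $\beta>0$ with $\beta/(T_1-t_1)\le\delta_3/2$. For $\eps>0$, the function
\[
\Phi(x,t,y,s)-\frac{(t-s)^2}{2\eps}-\frac\beta{T_1-t},\qquad 0\le t<T_1,\quad0\le s\le T_1,
\]
attains a maximum, which is at least $\delta_3/2$. At a maximum point, $t$ is bounded away from $T_1$ and $|t-s|=O(\sqrt\eps)$. Upper semicontinuity and the initial condition show that $t,s\in(0,T_1)$ when $\eps$ is small. Fix such an $\eps$ and a maximum point.

\emph{Step 2: the inequalities at the maximum.}
Let $p=D\zeta(x-y,t)$ and $v=\sqrt{1-|p|^2}$. We apply the theorem on sums \cite[Theorem 3.2]{CIL} in the variables $(x,t)$ and $(y,s)$, and restrict its matrix inequality to spatial vectors. The test function depends on $x$ and $y$ only through $x-y$. So for every $\eps'>0$ we obtain symmetric matrices $W_A,W_B$ with
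\begin{equation}\label{eq:ishii}
W_A(\xi,\xi)-W_B(\eta,\eta)\le(D^2\zeta+\eps'I)(\xi-\eta,\xi-\eta)
\end{equation}
for all $\xi,\eta$, and
\begin{equation}\label{eq:visc}
\partial_t\zeta+\frac{t-s}\eps+\frac\beta{(T_1-t)^2}\le E(p,W_A),\qquad\frac{t-s}\eps\ge E(p,W_B).
\end{equation}
The viscosity inequalities extend to the limiting jets because $|p|<1$ and $E$ is continuous.

Let $h_1,h_2,h_3$ be the matrices of $W_A/v$, $W_B/v$ and $(D^2\zeta+\eps'I)/v$ in a basis which is orthonormal for $I-p\otimes p$. The first inequality in \eqref{eq:visc} shows that $h_1$ is admissible. By \eqref{eq:ishii}, Lemma \ref{lem:sum}(2) applies. Subtracting the two inequalities in \eqref{eq:visc} gives
\[
\partial_t\zeta+\frac\beta{T_1^2}\le-\frac v{F(h_1)}+\frac v{F(h_2)}\le-\frac v{F(h_3)}=E(p,D^2\zeta+\eps'I).
\]
As $\eps'\to0$, this contradicts \eqref{eq:zeta}.
\end{proof}

For $A,B\in\cS$ define the time separation
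\[
\sep(A,B)=\sup\{|X-Y|:X\in A,\ Y\in B,\ X-Y\in I^+\},
\]
with $\sup\emptyset=0$. It vanishes exactly when $A\le B$. The infimum of $-\ip Zz$ over $z\in\H^n$ equals $|Z|$ if $Z\in I^+$, and is at most $0$ otherwise. So the case $\delta_2=0$ gives the following.

\begin{corollary}\label{cor:comparison}
For a subsolution $A_t$ and a supersolution $B_t$,
\[
\sep(A_t,B_t)\le e^{-t}\sep(A_0,B_0).
\]
In particular, $A_0\le B_0$ implies $A_t\le B_t$ for all $t$.
\end{corollary}

\section{Long-time Existence and A Priori Estimates}\label{sec:existence}

Let $X=e^{\alpha_1}y_1$ and $Y=e^{\alpha_2}y_2$, where $y_1,y_2\in\H^n$ are at distance $d$. Then
\begin{equation}\label{eq:cosine}
-\ip{X-Y}{X-Y}=2e^{\alpha_1+\alpha_2}\big(\cosh(\alpha_1-\alpha_2)-\cosh d\big).
\end{equation}
Thus $X-Y\in I^+$ exactly when $\alpha_1-\alpha_2>d$, and in that case $|X-Y|\le|X|-|Y|$. It follows that the members of $\cS$ are the radial graphs $\{e^{\varphi(y)}y\}$ of the bounded $1$-Lipschitz functions $\varphi$ on $\H^n$. The order on $\cS$ is the order of these functions.

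We prove a statement slightly more general than Theorem \ref{thm:existence}, for use in Section \ref{sec:dirichlet}.

\begin{proposition}\label{prop:existence}
Let $M_0\in\cS$ lie between $\H^n(r_1)$ and $\H^n(r_2)$. Suppose that its radial function $\varphi_0$ is $\theta_0$-Lipschitz with $\theta_0<1$, and that $e^{-\Lambda t}M_0$ is a subsolution for some $\Lambda\ge1$. Then the conclusions of Theorem \ref{thm:existence} hold.
\end{proposition}

\begin{proof}
\emph{Existence and uniqueness.}
Uniqueness follows from Corollary \ref{cor:comparison}. For existence we use Perron's method \cite[Section 4]{CIL}. The constant family $M_0$ is a supersolution, since $E<0$. Let $w$ be the supremum of the height functions of all subsolutions on $[0,\infty)$ that lie between $e^{-\Lambda t}M_0$ and $M_0$. Its semicontinuous envelopes $w^*$ and $w_*$ are $1$-Lipschitz in $x$, and both equal the height function of $M_0$ at $t=0$. The envelope $w^*$ is a subsolution, so $w^*=w$.

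Suppose that $w_*$ is not a supersolution. Then some $\phi$ with $|D\phi|<1$ touches it from below at a point with $t>0$, and $\partial_t\phi<E(D\phi,D^2\phi)$ near this point. As in \cite[Lemma 4.4]{CIL}, we replace $w$ near the point by its maximum with a small perturbation of $\phi$. This gives a subsolution which exceeds $w$ somewhere and has the same initial value. It is still $1$-Lipschitz in $x$, because $|D\phi|<1$. By Corollary \ref{cor:comparison} it lies below $M_0$, contrary to the definition of $w$.

So $w_*$ is a supersolution, and Corollary \ref{cor:comparison} gives $w^*\le w_*$. Hence $w$ is a continuous weak solution.

\emph{Estimates on position and speed.}
Comparison with the solutions $\H^n(r_ie^{-t})$ gives the first bound in \eqref{eq:estimates}. For $s>0$ we have $e^{-\Lambda s}M_0\le M_s\le M_0$. By comparison and dilation invariance, $e^{-\Lambda s}M_t\le M_{t+s}\le M_t$. This is the second bound.

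\emph{Gradient estimate.}
Let $\eps>0$. Suppose that $X=e^{\alpha_1}y_1\in M_0$ and $Y=e^{\alpha_2}y_2\in e^{-\eps}M_0$ satisfy $X-Y\in I^+$. Then $d<\alpha_1-\alpha_2\le\eps+\theta_0d$, so $\alpha_1-\alpha_2\le\eps/(1-\theta_0)$. Therefore $|X-Y|\le r_2\eps/(1-\theta_0)$. Corollary \ref{cor:comparison} yields
\begin{equation}\label{eq:sep}
\sep(M_t,e^{-\eps}M_t)\le\frac{r_2}{1-\theta_0}\,\eps e^{-t}.
\end{equation}
Let $y_2$ be a point where $\varphi(\cdot,t)$ is differentiable, with $m=|\bn\varphi|\in(0,1]$. Given $L>0$, let $y_1$ be at distance $L\eps$ from $y_2$ in the direction of $\bn\varphi$. Take $X\in M_t$ over $y_1$ and $Y\in e^{-\eps}M_t$ over $y_2$. Then $\alpha_1-\alpha_2=(1+mL)\eps+o(\eps)$. Letting $\eps\to0$ in \eqref{eq:cosine} and \eqref{eq:sep}, we get
\[
(1+mL)^2-L^2\le\frac{r_2^2}{r_1^2(1-\theta_0)^2}\qquad\text{for all }L>0.
\]
This forces $m<1$. The choice $L=m/(1-m^2)$ then gives $1-m^2\ge r_1^2(1-\theta_0)^2/r_2^2$, which is the third bound.
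\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:existence}:}
On $M_0$ we have $-\ip X\nu=e^{\varphi_0}(1-|\bn\varphi_0|^2)^{-1/2}$. The upper bound for this function gives $\theta_0<1$. The family $e^{-\Lambda t}M_0$ is a subsolution if $-\Lambda\ip X\nu F\ge1$ on $M_0$, which holds for large $\Lambda$. So Proposition \ref{prop:existence} applies. \qed

\section{Normalized Flow and Convergence}\label{sec:convergence}

Put $v=\sqrt{1-|\bn\varphi|^2}$ and $\hat g=\bg-d\varphi\otimes d\varphi$. A smooth radial graph has metric $e^{2\varphi}\hat g$, second fundamental form $e^\varphi v^{-1}(\hat g+\bn^2\varphi)$ and normal velocity $e^\varphi v^{-1}\partial_t\varphi$. So the radial function $\tp=\varphi+t$ of $e^tM_t$ satisfies
\begin{equation}\label{eq:normalized}
\partial_t\tp=Q(\bn\tp,\bn^2\tp):=1-\frac{1-|\bn\tp|^2}{F(I+\hat g^{-1}\bn^2\tp)},
\end{equation}
with $Q=-\infty$ outside the admissible cone. A smooth spacelike test family is locally a graph in both coordinate systems. Hence weak solutions are viscosity solutions of \eqref{eq:normalized}, tested with functions whose gradient has length less than one. The equation is invariant under adding constants. Since $f_i(1,\dots,1)=1/n$, we have near the origin
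\begin{equation}\label{eq:linear}
Q(p,W)=\frac1n\operatorname{tr}W+O(|p|^2+|W|^2).
\end{equation}

We use the small perturbation theorem of Y.~Wang \cite{Wang} in the following form. Let $P(W,p,x)$ be continuous and nondecreasing in $W$, with $P(0,0,x)=0$. Suppose that $P$ is smooth and uniformly elliptic for $(W,p)$ near $(0,0)$, uniformly in $x$. Then for every $\delta>0$ and $\alpha\in(0,1)$ there is $\eps_0>0$ with the following property. Any continuous viscosity solution of $\partial_t\phi=P(D^2\phi,D\phi,x)$ on the unit parabolic cylinder with $|\phi|\le\eps_0$ is $C^{2,\alpha}$ on the cylinder of half the size, with norm at most $\delta$.

\begin{lemma}\label{lem:regularity}
Let $\tp$ be a weak solution of \eqref{eq:normalized} with the bounds \eqref{eq:estimates}. There is $\eps_0>0$, depending only on $f,\theta,\Lambda$, such that the following holds. If the oscillation of $\tp$ on $B_1(y)\times[t-1,t]$ is at most $\eps_0$, then $\tp$ is a smooth solution on $B_{1/4}(y)\times[t-\frac1{16},t]$. Each derivative of $\tp$ on this set tends uniformly to zero with the oscillation.
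\end{lemma}

\begin{proof}
Let $\pi$ be the nearest point projection onto $\{|p|\le\theta\}$, and put
\[
\widehat Q(p,W)=\max\{Q(\pi(p),W),-\Lambda\}.
\]
This operator is finite, continuous and nondecreasing in $W$, and it equals $Q$ near the origin. By \eqref{eq:estimates}, a function $\phi$ touching $\tp$ has $|\bn\phi|\le\theta$ and $\partial_t\phi\ge1-\Lambda$ at the contact point. So $\tp$ is a viscosity solution of $\partial_t\tp=\widehat Q$ in the usual sense. We subtract a constant and apply Wang's theorem in normal coordinates at $y$, with $\delta$ so small that $\widehat Q=Q$ is smooth and uniformly elliptic along the solution. Schauder estimates then bound all derivatives. The last assertion follows by interpolation.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:convergence}:}
\emph{Step 1: the initial hypersurface.}
By cocompactness $M_0$ is complete, and hence an entire graph. Consider a minimum point of the $G$-invariant function $-\frac12\ip XX$. There $X=u\nu$ with $u=-\ip X\nu$, and the Hessian $uh-g$ is nonnegative. Since $\Gamma\subset\Gamma_1$, taking the trace gives $u>0$. So the minimum is positive and is attained in $I^+$. It follows that $M_0\in\cS$.

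The radial projection now shows that $\Sigma=\H^n/G$ is a closed manifold. The remaining hypotheses of Theorem \ref{thm:existence} hold by compactness. By Corollary \ref{cor:comparison}, the weak solution is $G$-invariant and agrees with the classical solution while the latter exists. We regard $\tp$ as a function on $\Sigma\times[0,\infty)$.

\emph{Step 2: the oscillation tends to zero.}
Constants solve \eqref{eq:normalized}. So $m(t)=\max\tp(\cdot,t)$ is nonincreasing and $\min\tp(\cdot,t)$ is nondecreasing. Suppose that $\osc\tp(\cdot,t)\ge\omega>0$ for all $t$. Since $\tp$ is $1$-Lipschitz in space, for each $t$ we have $\tp(\cdot,t)\le m(t)-\omega/2$ on some ball of radius $\omega/2$.

Choose finitely many nonzero smooth functions $\chi_j:\Sigma\to[0,1]$ such that every ball of radius $\omega/2$ contains the support of one of them. Fix $\eps\in(0,\omega/2)$ so small that each classical solution $\psi_j$ of \eqref{eq:normalized} with initial value $-\eps\chi_j$ exists on $[0,2]$. This is possible by \eqref{eq:linear} and the implicit function theorem. Since $Q(0,0)=0$, each $\psi_j$ solves a linear parabolic equation without zeroth order term. By the strong maximum principle there is $\delta>0$ with $\psi_j(\cdot,1)\le-\delta$ for all $j$.

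For every $t$ there is $j$ with $\tp(\cdot,t)\le m(t)-\eps\chi_j$. Corollary \ref{cor:comparison} then gives $m(t+1)\le m(t)-\delta$. This is impossible, because $m\ge\log r_1$. So $\tp$ converges uniformly to a constant $\log r_\infty$.

\emph{Step 3: smooth convergence.}
By Lemma \ref{lem:regularity}, $\tp$ is smooth for large $t$ and all its derivatives tend to zero. In particular, $M_t$ is strictly convex for large $t$. From then on, $\tp$ solves a linear uniformly parabolic equation on $\Sigma$ with bounded coefficients and no zeroth order term. The Harnack inequality shows that its oscillation decreases by a fixed factor in each unit of time. Interpolation gives exponential decay of all derivatives.

\emph{Step 4: the volume relation.}
Let $N_t$ be the flow with $f=s_1$ starting from $M_0$. With the time orientation reversed, $I^+/G$ is a flat cosmological spacetime foliated by slices of mean curvature $n/r$, $r\to0$. So $N_t$ is smooth for all time by \cite{Ger08}. The first variation of area gives $\Vol(e^tN_t/G)=\Vol(M_0/G)$. By Step 3, $e^tN_t$ converges to a hyperboloid whose quotient has this volume. Every quotient satisfies $f\le s_1$, so $N_t$ is a supersolution of the flow with speed $1/f$. Hence $M_t\le N_t$, and \eqref{eq:volume} follows. \qed

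\section{Self-shrinkers and the Dirichlet Problem at Infinity}\label{sec:dirichlet}

We first construct stationary barriers at the ideal boundary.

\begin{lemma}\label{lem:infinity}
Let $\phi$ be continuous on $\H^n\cup\partial\H^n$, let $\xi\in\partial\H^n$ and let $\eps>0$. There are bounded $\frac12$-Lipschitz functions $b_-\le\phi\le b_+$ on $\H^n$ such that $b_-$ is a stationary subsolution of \eqref{eq:normalized}, $b_+$ is a stationary supersolution, and
\[
\liminf_{y\to\xi}b_-(y)\ge\phi(\xi)-\eps,\qquad\limsup_{y\to\xi}b_+(y)\le\phi(\xi)+\eps.
\]
\end{lemma}

\begin{proof}
Choose a half-space $\{d>0\}$ which is a neighborhood of $\xi$ and on which $|\phi-\phi(\xi)|\le\eps$. Here $d$ is the signed distance from its boundary. For $\eta\in(0,1)$ and $L>1$ put
\[
\beta(d)=\eta\log\big(1+e^{(L-d)/2}\big).
\]
Then $-\eta/2<\beta'<0$ and $0<\beta''\le|\beta'|/2$. On $\{d\ge1\}$ we have $\tanh d>3/4$, and therefore
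\[
\overline\Delta\beta=\beta''+(n-1)\beta'\tanh d\le-\tfrac14|\beta'|,\qquad|\bn\beta|+|\bn^2\beta|\le C(n)|\beta'|.
\]
By \eqref{eq:linear}, we can fix $\eta$, independently of $L$, such that $Q(\bn\beta,\bn^2\beta)<0<Q(-\bn\beta,-\bn^2\beta)$ on $\{d\ge1\}$. Then take $L$ so large that $\beta(1)>\osc\phi$. On $\{d\ge1\}$ define
\[
b_+=\min\{\max\phi,\ \phi(\xi)+\eps+\beta\},\qquad b_-=\max\{\min\phi,\ \phi(\xi)-\eps-\beta\}.
\]
These functions are constant near $\{d=1\}$, and we extend them by those constants. Minima of supersolutions are supersolutions, and maxima of subsolutions are subsolutions. Finally, $\beta\to0$ as $y\to\xi$.
\end{proof}

Next we show that solutions with the same boundary value approach each other.

\begin{lemma}\label{lem:contraction}
Consider a collection of weak solutions whose initial hypersurfaces lie between $\H^n(r_1)$ and $\H^n(r_2)$. Suppose that, for each $\xi\in\partial\H^n$, their initial radial functions tend to $\varphi_\infty(\xi)$ at $\xi$, uniformly over the collection. Then for every $\delta>0$ there is $C_\delta$ such that any two members $A_t,B_t$ satisfy
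\[
\sup_{\H^n}\big|e^{\tp_A(\cdot,t)}-e^{\tp_B(\cdot,t)}\big|\le\delta+C_\delta e^{-\gamma t}.
\]
\end{lemma}

\begin{proof}
Consider all pairs $X\in A_0$, $Y\in B_0$ with $Z=X-Y\in I^+$ and $|Z|>\delta$, where $A$ and $B$ range over the collection. By \eqref{eq:cosine}, the points $X/|X|$ and $Y/|Y|$ are at distance less than $\log(r_2/r_1)$, and $|X|-|Y|>\delta$. If $Y/|Y|$ tended to some $\xi\in\partial\H^n$ along a sequence of such pairs, then so would $X/|X|$. This would give $|X|-|Y|\to0$, a contradiction.

So $Y$ stays in a compact set. The second inequality in \eqref{eq:compact} then gives $Z_{n+1}\le C_\delta$. We claim that \eqref{eq:avoid} holds at $t=0$ with $\delta_1=\delta$ and $\delta_2=C_\delta$. For the pairs above, take $z=(0,\dots,0,1)$. For all other pairs, $\inf_z(-\ip Zz)\le\delta$.

Since $z_{n+1}\ge1$, Proposition \ref{prop:avoid} now gives $e^t\sep(A_t,B_t)\le\delta+C_\delta e^{-\gamma t}$. We apply this to two points on the same ray, and then interchange $A$ and $B$.
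\end{proof}

\noindent\textbf{Proof of Theorem \ref{thm:dirichlet}:}
Let $N$ and $N'$ be weak self-shrinkers with boundary value $\varphi_\infty$. Apply Lemma \ref{lem:contraction} to $e^{-t}N$ and $e^{-t}N'$, and let $t\to\infty$ and then $\delta\to0$. This gives $N=N'$.

Now let $M_0$ satisfy the hypotheses of Proposition \ref{prop:existence} and have boundary value $\varphi_\infty$. Apply Lemma \ref{lem:infinity} to $\phi=\varphi_0$. By comparison, $b_-\le\tp(\cdot,s)\le b_+$ for all $s\ge0$. So $\tp(y,s)\to\varphi_\infty(\xi)$ as $y\to\xi$, uniformly in $s$. Lemma \ref{lem:contraction} therefore applies to the solutions $t\mapsto e^sM_{t+s}$, $s\ge0$, and yields
\[
\sup_{s\ge0}\ \sup_{\H^n}\big|e^{\tp(\cdot,t+s)}-e^{\tp(\cdot,t)}\big|\le\delta+C_\delta e^{-\gamma t}.
\]
Hence $\tp(\cdot,t)$ converges uniformly as $t\to\infty$. The limit is $\theta$-Lipschitz and has boundary value $\varphi_\infty$. By the stability of viscosity solutions, it is a stationary solution of \eqref{eq:normalized}, so it defines a weak self-shrinker $N$. Its oscillation on $B_1(y)$ tends to zero as $y\to\partial\H^n$. By Lemma \ref{lem:regularity}, $N$ is smooth and strictly convex outside a compact set.

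It remains to find one such $M_0$ for a given $\varphi_\infty$. Extend $\varphi_\infty$ to a continuous function $\phi$ on $\H^n\cup\partial\H^n$. Let $\varphi_0$ be the supremum, over all $\xi$ and $\eps$, of the functions $b_-$ from Lemma \ref{lem:infinity}. Then $\varphi_0\le\phi$ is a $\frac12$-Lipschitz stationary subsolution of \eqref{eq:normalized} with boundary value $\varphi_\infty$. Its radial graph satisfies the hypotheses of Proposition \ref{prop:existence} with $\Lambda=1$. \qed

\section{The Intrinsic Inequality}\label{sec:intrinsic}

\noindent\textbf{Proof of Proposition \ref{prop:intrinsic}:}
For metrics $g$ on $\Sigma=\H^n/G$ put
\[
\mathcal E_k(g)=\Vol(g)^{-\frac{n-k}n}\int_\Sigma\sigma_k(g)\,d\mu_g.
\]
Inequality \eqref{eq:AF} says that $\mathcal E_k(g)\le\mathcal E_k(\bg)$. The first variation of $\int\sigma_k\,d\mu$ in the direction $b$ is $\frac12\int\langle T_k,b\rangle\,d\mu$, where $T_k$ is the Lovelock tensor \cite{Lov}. This tensor is a polynomial in the curvature. When the curvature is given by the Gauss equation for a second fundamental form $h$, it is the Newton tensor $\partial\sigma_k/\partial h$. At $\bg$ it is a constant multiple of the identity, so $\bg$ is a critical point of $\mathcal E_k$.

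For trace-free $b$, the second variation $\mathcal E_k''(b,b)$ at $\bg$ involves only the trace-free part of the linearization of $T_k$. By $O(n)$-equivariance, this part is a constant multiple of the linearized trace-free Ricci tensor. To compare the constants, take $h=I+\eps h'$ with $h'$ trace-free. The Newton tensor then has derivative $-\binom{n-2}{k-1}h'$. Since $2\le k\le n-1$, it follows that $\mathcal E_k''(b,b)$ is a positive multiple of $\mathcal E_2''(b,b)$.

If $b$ is also divergence-free, the second variation formula for the total scalar curvature \cite[Section 4.G]{Besse} gives
\[
\mathcal E_2''(b,b)=\frac14\Vol(\bg)^{-\frac{n-2}n}\int_\Sigma\big(|\bn b|^2-2|b|^2\big)\,d\mu_{\bg}.
\]
For $n\ge3$ the space of such tensors is infinite-dimensional \cite{BEM}. By Rellich's theorem it contains a tensor $b$ for which the integral is positive. For small $t\ne0$, the metric $\bg+tb$ has negative sectional curvature and $\mathcal E_k(\bg+tb)>\mathcal E_k(\bg)$. \qed

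\begin{thebibliography}{99}

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, \emph{Convex viscosity solutions and state constraints}, J. Math. Pures Appl. 76 (1997), 265--288.

\bibitem{ACFM} B. Andrews, X. Chen, H. Fang and J. McCoy, \emph{Expansion of co-compact convex spacelike hypersurfaces in Minkowski space by their curvature}, Indiana Univ. Math. J. 64 (2015), 635--662.

\bibitem{AMZ} B. Andrews, J. McCoy and Y. Zheng, \emph{Contracting convex hypersurfaces by curvature}, Calc. Var. Partial Differential Equations 47 (2013), 611--665.

\bibitem{Besse} A. L. Besse, \emph{Einstein Manifolds}, Springer, 1987.

\bibitem{BEM} J.-P. Bourguignon, D. G. Ebin and J. E. Marsden, \emph{Sur le noyau des op\'erateurs pseudo-diff\'erentiels \`a symbole surjectif et non injectif}, C. R. Acad. Sci. Paris S\'er. A 282 (1976), 867--870.

\bibitem{CGG} Y.-G. Chen, Y. Giga and S. Goto, \emph{Uniqueness and existence of viscosity solutions of generalized mean curvature flow equations}, J. Differential Geom. 33 (1991), 749--786.

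\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, \emph{User's guide to viscosity solutions of second order partial differential equations}, Bull. Amer. Math. Soc. 27 (1992), 1--67.

\bibitem{ES} L. C. Evans and J. Spruck, \emph{Motion of level sets by mean curvature I}, J. Differential Geom. 33 (1991), 635--681.

\bibitem{Fil} F. Fillastre, \emph{Fuchsian convex bodies: basics of Brunn--Minkowski theory}, Geom. Funct. Anal. 23 (2013), 295--333.

\bibitem{GM} Y. Gao and J. Mao, \emph{Inverse mean curvature flow for spacelike graphic hypersurfaces with boundary in Lorentz-Minkowski space $\R^{n+1}_1$}, arXiv:2104.10600.

\bibitem{Ger} C. Gerhardt, \emph{Flow of nonconvex hypersurfaces into spheres}, J. Differential Geom. 32 (1990), 299--314.

\bibitem{Ger08} C. Gerhardt, \emph{The inverse mean curvature flow in cosmological spacetimes}, Adv. Theor. Math. Phys. 12 (2008), 1183--1207.

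\bibitem{GL} P. Guan and J. Li, \emph{The quermassintegral inequalities for $k$-convex starshaped domains}, Adv. Math. 221 (2009), 1725--1732.

\bibitem{HI} G. Huisken and T. Ilmanen, \emph{Higher regularity of the inverse mean curvature flow}, J. Differential Geom. 80 (2008), 433--451.

\bibitem{LWY1} D. Li, Z. Wang and S. Yin, \emph{Inverse Hessian curvature flow in Minkowski space I: Cocompact hypersurfaces}, arXiv:2606.14082.

\bibitem{LWY2} D. Li, Z. Wang and S. Yin, \emph{Inverse Hessian curvature flow in Minkowski space II: The Dirichlet problem at infinity}, arXiv:2608.20037.

\bibitem{Lov} D. Lovelock, \emph{The Einstein tensor and its generalizations}, J. Math. Phys. 12 (1971), 498--501.

\bibitem{Ma} K. Ma, \emph{A class of inverse Hessian quotient flows of compact spacelike hypersurfaces in de Sitter space}, arXiv:2612.09498.

\bibitem{ML} M. Marcus and L. Lopes, \emph{Inequalities for symmetric functions and Hermitian matrices}, Canad. J. Math. 9 (1957), 305--312.

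\bibitem{Sav} O. Savin, \emph{Small perturbation solutions for elliptic equations}, Comm. Partial Differential Equations 32 (2007), 557--578.

\bibitem{Urb} J. Urbas, \emph{On the expansion of starshaped hypersurfaces by symmetric functions of their principal curvatures}, Math. Z. 205 (1990), 355--372.

\bibitem{Wang} Y. Wang, \emph{Small perturbation solutions for parabolic equations}, Indiana Univ. Math. J. 62 (2013), 671--697.

\end{thebibliography}

\end{document}
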